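\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\X{{\mathcal X}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\w{\overline{w}}
\def\me{\widetilde{\alpha}}
\def\tS{\widetilde{S}}
\def\tM{\widetilde{M}}
\def\tN{\widetilde{N}}
\def\tT{\widetilde{\T}}
\def\tF{\widetilde{\Sigma}}
\def\str{{\rm str}}
\def\IC{{\rm IC}}
\def\Gr{{\rm Gr}}
\def\ord{{\rm ord}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Singular Calabi-Yau hypersurfaces]{Mirror symmetry for singular Calabi-Yau hypersurfaces and the minimal exponent}
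\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two $d$-dimensional lattice polytopes $\Delta$ and $\nabla$ that contain the origin in their interiors and satisfy $\la\Delta,\nabla\ra\geq-1$ define two Calabi-Yau hypersurfaces $X$ and $X^*$ in toric orbifolds. In general, these hypersurfaces are not quasi-smooth and their stringy Hodge numbers are not mirror symmetric. We prove that their equations always have the same minimal exponent $\alpha$ in the sense of Saito, and that this number controls the failure of mirror symmetry: one has $h^{p,q}_\str(X)=h^{d-1-p,q}_\str(X^*)\geq0$ for all $q<\alpha-1$. The bound is optimal for every rational $\alpha>1$. The result applies to all weight vectors with IP-property and extends to complete intersections. The duality theorems of Batyrev-Borisov, Batyrev-Schaller, and Batyrev belong to the limit case $\alpha=\infty$.
\end{abstract}

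\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The combinatorial approach to mirror symmetry exchanges two lattice polytopes: the Newton polytope of an equation and the polytope spanning the fan of the ambient toric variety. The first test for the resulting $(d-1)$-dimensional Calabi-Yau varieties $X$ and $X^*$ is the duality of their stringy Hodge numbers
\begin{equation}\label{test}
h^{p,q}_\str(X)=h^{d-1-p,q}_\str(X^*).
\end{equation}
For reflexive polytopes \cite{Bat94}, it was proved by Batyrev and Borisov \cite{BB96}. For non-reflexive polytopes it is sometimes true and sometimes false, and Batyrev concluded that an additional condition on the polytopes is needed \cite{Bat17}. In this paper, we identify an invariant of singularities that is preserved by the mirror construction and tells how much of \eqref{test} survives.

\smallskip
We begin with the objects involved. By a Calabi-Yau variety we mean a normal projective variety with canonical singularities and trivial canonical class.

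\begin{dfn}
Let $X$ be a Calabi-Yau variety. Take a log-desingularization with normal crossing divisors $D_i$ $(i\in I)$ of discrepancies $a_i$, and let $D_J^\circ$ $(J\subseteq I)$ be the corresponding locally closed strata. The {\em stringy $E$-function} \cite{Bat98} is
\[ E_\str(X;u,v)=\sum_{J\subseteq I}E(D_J^\circ;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1}=\sum_{p,q\geq0}(-1)^{p+q}h^{p,q}_\str(X)u^pv^q, \]
where $E$ denotes the Hodge-Deligne polynomial. The numbers $h^{p,q}_\str(X)$ are defined by the power series expansion, so $E_\str$ need not be a polynomial.
\end{dfn}

\begin{dfn}\label{good}
Let $M$ and $N$ be dual lattices of rank $d\geq2$. Lattice polytopes $\Delta\subseteq M_\R$ and $\nabla\subseteq N_\R$ form a {\em good pair} if both contain $0$ in their interiors and $\la x,y\ra\geq-1$ for all $x\in\Delta$, $y\in\nabla$. Choose a projective simplicial refinement $\Sigma$ of the spanning fan of $\nabla$ whose rays are generated by lattice points of $\nabla$. Let $\X$ be the closure, in the toric orbifold (smooth Deligne-Mumford stack) of $\Sigma$, of a general affine hypersurface with Newton polytope $\Delta$. Its coarse space $X$ is a Calabi-Yau variety. Exchanging $\Delta$ and $\nabla$, one obtains $\X^*$ and $X^*$.
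\end{dfn}

This construction is due to Artebani, Comparin, and Guilbot \cite{ACG16}, who work with the spanning fans themselves. It includes:
\begin{itemize}
\item[-] the polar duality of reflexive polytopes, and its generalization by Mavlyutov studied in \cite{Bat17};
\item[-] the Berglund-H\"ubsch-Krawitz construction, for which \eqref{test} was proved by Chiodo and Ruan \cite{CR11};
\item[-] the construction of Batyrev and Schaller \cite{BS20} for a well-formed weight vector $\w=(w_0,\ldots,w_d)$ with IP-property. Here $X=X_w\subset\P(\w)$ is a general hypersurface of degree $w=\sum_iw_i$, and $\nabla$ is the simplex whose vertices $v_i$ generate $N$ and satisfy $\sum_iw_iv_i=0$. We write $X^*=X^*_{\w}$.
\end{itemize}

Our starting point is the following result. Batyrev and Schaller proved it for Euler numbers, and Batyrev extended it to Hodge numbers:

\begin{theo}[\cite{BS20}, {\cite[Theorem 1.2]{Bat20}}]\label{known}
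If $X_w\subset\P(\w)$ is quasi-smooth, then $X_w$ and $X^*_{\w}$ satisfy \eqref{test} for all $p,q$.
\end{theo}

Quasi-smoothness is rare. For $d=5$ it holds for about $10^6$ of the more than $3\cdot10^{11}$ weight vectors with IP-property, and examples of Skarke show that Theorem \ref{known} fails without it \cite[Section 1]{BS20}. We measure the distance from quasi-smoothness by an invariant of Saito.

\begin{dfn}
Let $f$ be a function on a smooth variety vanishing at a point $P$, with local Bernstein-Sato polynomial $b_{f,P}(s)$. The {\em minimal exponent} $\me_P(f)$ is the negative of the largest root of $b_{f,P}(s)/(s+1)$. It is $\infty$ exactly when $df(P)\neq0$. We denote by $\me(f)$ the minimum over all $P$, and by $\me(\X)$ the minimum over the equations of $\X$ in the smooth charts of the ambient orbifold.
\end{dfn}

Thus $\me(\X)=\infty$ means that $X$ is quasi-smooth. An isolated weighted homogeneous singularity of degree $1$ with weights $q_i$ has minimal exponent $\sum_iq_i$. A hypersurface has rational singularities if and only if $\me>1$ \cite{Sai93}. It is $k$-rational if and only if $\me>k+1$ \cite{FL24,MP25}, and $k$-Du Bois if and only if $\me\geq k+1$ \cite{JKSY22,MOPW23}.

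\smallskip
The main result of this paper is:

\begin{theo}\label{main}
Let $(\Delta,\nabla)$ be an arbitrary good pair.
\begin{itemize}
\item[{\rm (i)}] One has $\me(\X)=\me(\X^*)$. This number $\alpha\in\Q_{>1}\cup\{\infty\}$ does not depend on the choice of the two fans.
\item[{\rm (ii)}] For all $p$ and all $q<\alpha-1$, one has
\[ h^{p,q}_\str(X)=h^{d-1-p,q}_\str(X^*)\geq0. \]
\end{itemize}
Moreover, the bound is optimal:
\begin{itemize}
\item[{\rm (iii)}] For every rational $\alpha>1$, there is a good pair with minimal exponent $\alpha$ for which \eqref{test} fails for $q=\lceil\alpha\rceil-1$ and some $p$.
\end{itemize}
\end{theo}

In particular, $\X$ is $k$-rational, or $k$-Du Bois, if and only if $\X^*$ is. Statements (i) and (ii) also hold for complete intersections of codimension $r$, with the bound $q<\alpha-r$ (Theorem \ref{ci}). For weighted projective spaces we obtain:

\begin{cor}\label{wps}
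Let $\w$ be any well-formed weight vector with IP-property, and let $\alpha$ be the minimal exponent on $\C^{d+1}\setminus\{0\}$ of a general weighted homogeneous polynomial of degree $w$. Then
\[ E_\str(X_w;u,v)\equiv(-u)^{d-1}E_\str(X^*_{\w};u^{-1},v)\pmod{v^{\lceil\alpha\rceil-1}}. \]
\end{cor}

\begin{rem}
For $\alpha=\infty$ the congruence is an equality, and one recovers Theorem \ref{known}. In the same way, Theorems \ref{main} and \ref{ci} contain the duality theorem of \cite{BB96}. None of these theorems is used in the proof. Artebani, Comparin, and Guilbot found a quasi-smooth family whose dual is not quasi-smooth \cite[Example 6.7]{ACG19}. This does not contradict (i), because the bad point of their example belongs to a non-simplicial cone.
\end{rem}

\begin{rem}
The closest general result is due to Harder and Lee \cite{HL24}. They prove a duality of orbifold irregular Hodge numbers for dual toric Landau-Ginzburg models, with no smoothness assumption on the hypersurfaces. When $\X$ is singular, their numbers differ in general from the stringy Hodge numbers of $X$, as (iii) shows. We also note that the inequality in (ii) is not formal, since stringy Hodge numbers of varieties with Gorenstein canonical singularities can be negative \cite{SU26}.
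\end{rem}

\begin{ex}
Consider the two examples of Skarke from \cite{BS20}. For $\w=(1,1,6,14,21)$, the only singularity of $\X$ is a node in the plane $z_0=z_1=0$, so $\alpha=2$. For $\w=(1,1,2,4,5)$, the only singularity is the point $(0:0:0:0:1)$. It has type $xy+z^2+t^3$, so $\alpha=11/6$. In both cases $\X^*$ is singular with the same exponent, and only the row $q=0$ is protected by Corollary \ref{wps}.
\end{ex}

\begin{ex}
Let $\w=(1,\ldots,1,a)$ with $d=ab+l$, $b\geq1$, and $2\leq l<a$. Then $\X$ has a single singularity, an ordinary $l$-fold point, so $\alpha=d/l$. The weight vector is not transverse, but \eqref{test} holds for all $q<d/l-1$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal exponents of general polynomials}

Throughout, $\N=\Z_{\geq0}$, and $|\nu|$ is the sum of the coordinates of a vector $\nu$. Let $f\neq0$ be a regular function on a smooth connected variety $U$. Vector fields $\xi$ and a variable $t$ act on $\mathcal B_f=\bigoplus_{j\in\Z}\mathcal O_U\,\partial_t^j\delta$ by
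\[ \xi(g\partial_t^j\delta)=\xi(g)\partial_t^j\delta-\xi(f)g\partial_t^{j+1}\delta,\qquad t(g\partial_t^j\delta)=fg\partial_t^j\delta-jg\partial_t^{j-1}\delta. \]
We use three known facts.
\begin{itemize}
\item[(M1)] The module $\mathcal B_f$ carries the {\em microlocal $V$-filtration}. This is an exhaustive decreasing filtration by $\mathcal D_U$-submodules $V^\gamma$, indexed by $\frac1\ell\Z$ for some $\ell$, such that $\partial_tV^\gamma=V^{\gamma-1}$ and $\partial_tt-\gamma$ is nilpotent on $\Gr_V^\gamma$. One has $\me(f)=\sup\{\gamma\mid\delta\in V^\gamma\}$ \cite{Sai94}, \cite[(1.3.8)]{Sai16}.
\item[(M2)] If $U=U'\times\C^s$, then $\me(f|_{U'\times\{c\}})\geq\me(f)$ for general $c$. Indeed, the $V$-filtration commutes with restriction to a submanifold transversal to a Whitney stratification \cite{DMST06}.
\item[(M3)] Let $P$ be a singular point of $\{f=0\}$, and give positive weights $\nu_i$ to local coordinates at $P$. If all monomials of $f$ have weight $\geq1$, then $\me_P(f)\leq|\nu|$ \cite[Proposition 2.1]{CDM25}. By passing to a limit, one may allow zero weights.
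\end{itemize}

The next formula is classical for isolated non-degenerate singularities \cite{Sai88b}; see \cite{Lee26} for recent non-isolated versions. We need it along a whole torus orbit. The proof is a variant of the usual Newton filtration argument.

\begin{prop}\label{newton}
Let $f=\sum_{i=1}^sc_ix^{a_i}z^{a_i'}$ be a general linear combination of $s\geq1$ monomials on $\C^k\times(\C^*)^l$, where all $a_i\in\N^k$ are non-zero. Set
\[ \Pi=\{\nu\in\R^k_{\geq0}\mid\la a_i,\nu\ra\geq1\;\;\forall i\},\qquad\lambda=\min_{\nu\in\Pi}|\nu|. \]
Then $\me(f)\geq\lambda$, and $\me_P(f)=\lambda$ at every critical point $P\in\{0\}\times(\C^*)^l$.
\end{prop}

\begin{proof}
The inequality $\me_P(f)\leq\lambda$ is (M3). By (M2), we may prove the lower bound with the $c_i$ regarded as additional variables. For $m\in\N^k$, set
\[ o(m)=\sup\{\gamma\mid x^m\delta\in V^\gamma\},\qquad\varphi(m)=\min_\nu\big(\la m,\nu\ra+|\nu|\big), \]
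where $\nu$ runs over the vertices of $\Pi$. We show $o\geq\varphi$. For $m=0$ this is the assertion.

Clearly $o(m+e_j)\geq o(m)$. Since $\partial_{c_i}(x^m\delta)=-z^{a_i'}x^{m+a_i}\partial_t\delta$, we also have $o(m+a_i)\geq o(m)+1$. By linear programming duality, there is $\mu\in\R^s_{\geq0}$ with $\sum_i\mu_ia_i\leq m$ and $|\mu|=\min_{\nu\in\Pi}\la m,\nu\ra$. Rounding the $\mu_i$ down gives $o(m)\geq o(0)+|\mu|-s$. So $o-\varphi$ is bounded below. Its finite values have bounded denominators, so it has a minimum.

Suppose that this minimum is negative. Among the $m$ attaining it, choose one for which the fewest vertices compute $\varphi(m)$, and let $\nu$ be one of these vertices. A direct calculation gives
\begin{equation}\label{euler}
(\varphi(m)-\partial_tt)\,x^m\delta=\sum_j\nu_j\,\partial_{x_j}(x^{m+e_j}\delta)+\sum_i(\la a_i,\nu\ra-1)\,c_iz^{a_i'}x^{m+a_i}\partial_t\delta.
\end{equation}
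Let $\nu_j>0$. Then either $\varphi(m+e_j)>\varphi(m)$, or the two values agree and $\varphi(m+e_j)$ is computed by fewer vertices, since $\nu$ is lost. In both cases, the choice of $m$ gives $o(m+e_j)>o(m)$. In the same way, comparing $\varphi(m+a_i)$ with $\varphi(m)+1$, we get $o(m+a_i)>o(m)+1$ whenever $\la a_i,\nu\ra>1$. Hence the right side of \eqref{euler} lies in $V^{>o(m)}$. So $\varphi(m)$ is an eigenvalue of $\partial_tt$ on $\Gr_V^{o(m)}$. By (M1), $\varphi(m)=o(m)$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularities of dual toric potentials}

To treat hypersurfaces and complete intersections together, we pass from polytopes to cones. Let $\tM$ and $\tN$ be dual lattices of rank $n$, and let $\tT$ be the torus with characters $\chi^a$ $(a\in\tM)$.

\begin{dfn}
Finite sets $A\subset\tM$ and $B\subset\tN$, generating $n$-dimensional cones $K_A$ and $K_B$, are {\em dual configurations} if there are lattice points $a_0$ and $b_0$ in the interiors of $K_A$ and $K_B$ such that
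\[ \la a,b\ra\geq0,\qquad\la a_0,b\ra=\la a,b_0\ra=1\qquad\forall a\in A,\;b\in B. \]
We set $r=\la a_0,b_0\ra$ and $\deg y=\la a_0,y\ra$. The {\em potential} is $W=\sum_{a\in A}c_a\chi^a$ with general coefficients $c_a$.
\end{dfn}

The inclusion of $K_B$ in the dual cone $K_A^\vee$ may be strict. All definitions below have counterparts with $A$ and $B$ exchanged.

For $\nu\in\R^B$ we write $\bar\nu=\sum_b\nu_bb$, so that $\deg\bar\nu=|\nu|$. A {\em simplex} is a linearly independent subset $\tau\subseteq B$. It is a {\em boundary simplex} if it lies in a proper face of $K_B$. The cone over $\tau$ defines an affine toric variety $U_\tau$ with closed orbit $O_\tau$. This variety is a finite quotient of the {\em chart} $\C^\tau\times(\C^*)^{n-|\tau|}$, on which $\chi^a$ has exponent $\la a,b\ra$ in the coordinate $x_b$.

A {\em regular triangulation} $\tF$ of $K_B$ is a simplicial fan with support $K_B$, with rays generated by elements of $B$, that has a strictly convex support function. We identify its cones with simplices. Let $h_b$ be the value of an integral such function at $b$, increased by $1$ if $b$ does not generate a ray. Then:
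\begin{itemize}
\item[(R)] If $\nu\in\R^B_{\geq0}$ minimizes $h(\nu)=\sum_bh_b\nu_b$ among the vectors in $\R^B_{\geq0}$ with the same $\bar\nu$, then the support of $\nu$ belongs to $\tF$.
\end{itemize}
Property (R) is preserved when a linear function on $\tN_\R$ is added to $h$.

\begin{dfn}\label{singular}
For a boundary simplex $\tau$ and $b\in\tau$, set
\[ A_b(\tau)=\{a\in A\mid\la a,b\ra=1,\;\la a,b'\ra=0\;\;\forall b'\in\tau\setminus\{b\}\}, \]
and let $J(\tau)=\{b\in\tau\mid A_b(\tau)\neq\emptyset\}$. We call $\tau$ {\em singular} if $A\cap\tau^\perp=\emptyset$ and one can choose $a_b,a_b'\in A_b(\tau)$ so that the vectors $a_b'-a_b$ $(b\in J(\tau))$ are linearly independent. Furthermore, we set
\[ \Pi(\tau)=\{\nu\in\R^\tau_{\geq0}\mid\la a,\bar\nu\ra\geq1\;\;\forall a\in A\},\qquad\lambda(\tau)=\inf_{\nu\in\Pi(\tau)}|\nu|. \]
\end{dfn}

For $\nu\in\Pi(\tau)$, the vector $\bar\nu-b_0$ is a non-zero element of $K_A^\vee$, so it has positive degree. Therefore
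\begin{equation}\label{gr}
\lambda(\tau)>r.
\end{equation}

The next lemma is well known. The first part goes back to Bernstein \cite{Ber75}, and the second is a form of \cite[Theorem 3.6]{ACG19}.

\begin{lem}\label{crit}
{\rm (i)} Over an algebraically closed field of characteristic $0$, general Laurent polynomials with supports $A_1,\ldots,A_s$ have a common zero in the torus if and only if there are $a_i,a_i'\in A_i$ with linearly independent differences $a_i'-a_i$.

{\rm (ii)} On the chart of a boundary simplex $\tau$, the potential $W$ has a critical point over $O_\tau$ if and only if $\tau$ is singular.
\end{lem}

\begin{proof}
(i) The pairs consisting of a system and a solution form a vector bundle over the torus. Its projection to the space of systems is dominant if and only if it is submersive somewhere, that is, if and only if some system has a solution with Jacobian of rank $s$. Given independent differences, the binomials $\chi^{a_i'}-\chi^{a_i}$ are such a system. Conversely, the logarithmic gradient of the $i$-th polynomial at a zero is a combination of differences of elements of $A_i$. Expanding the exterior product of the gradients gives independent differences.

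(ii) If $A\cap\tau^\perp\neq\emptyset$, then $W|_{O_\tau}$ has a smooth zero scheme by Bertini's theorem. Being homogeneous of degree $1$ with respect to $b_0$, it has no critical points. If $A\cap\tau^\perp=\emptyset$, then $dW=\sum_{b\in J(\tau)}(W_b/x_b)\,dx_b$ over $O_\tau$, where
\[ W_b=\sum_{a\in A_b(\tau)}c_a\chi^a. \]
Now apply (i) to the polynomials $W_b$.
\end{proof}

The following proposition transports a singularity from one side to the other.

\begin{prop}\label{transport}
Let $\sigma\subseteq A$ be a singular boundary simplex. Then every regular triangulation $\tF$ of $K_B$ contains a singular boundary simplex $\tau$ with $\lambda(\tau)\leq\lambda(\sigma)$.
\end{prop}

\begin{proof}
{\em Step 1: normalization of $h$.} Over the field of Puiseux series in $t$, consider the system
\[ \sum_{b\in B_a(\sigma)}c_bt^{h_b}\chi^b=0\qquad(a\in J(\sigma)). \]
Coefficient vectors of this form with $c_b\in\C^*$ are Zariski dense. So, by Lemma \ref{crit} (i), one such system has a solution in the torus. Its valuation is a linear function on $\tN$, which we add to $h$. Then the minimum of $h$ on each non-empty set $B_a(\sigma)$ is attained at least twice.

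\smallskip
{\em Step 2: construction of $\tau$.} Let
\[ Q=\{\nu\in\R^B_{\geq0}\mid\la a,\bar\nu\ra\geq1\;\;\forall a\in A,\quad\la a,\bar\nu\ra=1\;\;\forall a\in\sigma\}. \]
This polyhedron is non-empty because $b_0\in K_B$, and bounded because $B\cap\sigma^\perp=\emptyset$. Let $Q'$ be the face of $Q$ on which $|\nu|$ is maximal, and $Q''$ the face of $Q'$ on which $h(\nu)$ is minimal. Fix $\nu$ in the relative interior of $Q''$, and let $\tau$ be its support. Then all points of $Q''$ are supported in $\tau$. Membership in $Q'$ depends only on $\bar\nu$, so $\tau\in\tF$ by (R).

Since $\sigma$ is a boundary simplex, there is a non-zero $\xi\in K_A^\vee\cap\sigma^\perp$, and $\deg\xi>0$. If $\bar\nu$ were interior to $K_B$, then $\bar\nu+\varepsilon\xi$ would give a point of $Q$ with larger coordinate sum. So $\tau$ is a boundary simplex. We have $\nu\in\Pi(\tau)$, hence $A\cap\tau^\perp=\emptyset$. For every $\mu\in\Pi(\sigma)$,
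\[ \lambda(\tau)\leq|\nu|\leq\la\bar\mu,\bar\nu\ra=|\mu|. \]
Thus $\lambda(\tau)\leq\lambda(\sigma)$. It remains to find independent differences in the sets $A_b=A_b(\tau)$, $b\in J=J(\tau)$.

\smallskip
{\em Step 3: differences inside $\sigma$.} For $b\in J$, pairing $\bar\nu$ with an element of $A_b$ gives $\nu_b\geq1$. Consequently,
\begin{equation}\label{tight}
b\in J,\quad\la a,\bar\nu\ra=1,\quad\la a,b\ra>0\quad\Longrightarrow\quad a\in A_b.
\end{equation}
In particular, $\sigma\cap A_b=\{a\in\sigma\mid\la a,b\ra>0\}$, and this set is non-empty. Write $J=J_1\sqcup J_2$, where $b\in J_1$ if $\sigma\cap A_b$ has exactly one element $a_b$. For $b\in J_2$, choose distinct $a_b,a_b'\in\sigma\cap A_b$. The sets $A_b$ are disjoint, so the differences $a_b'-a_b$ $(b\in J_2)$ are independent vectors in the span of $\sigma$.

\smallskip
{\em Step 4: the remaining differences.} Let $b\in J_1$. Then $b\in B_{a_b}(\sigma)$. By Step 1, there is $b^*\neq b$ in $B_{a_b}(\sigma)$ with $h_{b^*}\leq h_b$. We have $b^*-b\in\sigma^\perp$. Also $b^*\notin\tau$, because $a_b$ vanishes on $\tau\setminus\{b\}$.

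We claim that for every non-empty $I\subseteq J_1$ there are $c\in I$ and $a\in A_c$ with $\la a,b^*\ra=0$ for all $b\in I$. Suppose not, and consider
\[ \nu'=\nu+\varepsilon\sum_{b\in I}(e_{b^*}-e_b)\qquad(0<\varepsilon\ll1). \]
Let $a\in A$ satisfy $\la a,\bar\nu\ra=1$. By \eqref{tight}, the sum $\sum_{b\in I}\la a,b\ra$ is $0$ unless $a\in A_c$ for some $c\in I$. In that case it is $1$, while $\sum_{b\in I}\la a,b^*\ra\geq1$ by assumption. Hence $\nu'\in Q$. Moreover, $|\nu'|=|\nu|$ and $h(\nu')\leq h(\nu)$, so $\nu'\in Q''$. But $\nu'$ is not supported in $\tau$. This proves the claim.

Applying the claim repeatedly, we order $J_1=\{b_1,\ldots,b_s\}$ and find $a'_{b_i}\in A_{b_i}$ with $\la a'_{b_i},b_j^*\ra=0$ for $j\geq i$. Then
\[ \la a'_{b_i}-a_{b_i},\,b_j^*-b_j\ra=-\delta_{ij}\qquad(j\geq i). \]
This matrix is triangular and invertible, and $b_j^*-b_j\in\sigma^\perp$. So the differences for $J_1$ are independent modulo the span of $\sigma$. Together with Step 3, this shows that $\tau$ is singular.
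\end{proof}

\begin{theo}\label{equal}
For a regular triangulation $\tF$ of $K_B$, let $\alpha(\tF)$ be the minimum of $\me(W)$ over the charts of its boundary simplices. Then
\[ \alpha(\tF)=\min\{\lambda(\tau)\mid\tau\in\tF\text{ singular}\}>r, \]
where $\min\emptyset=\infty$. Moreover, $\alpha(\tF)=\alpha(\tF^*)$ for every regular triangulation $\tF^*$ of $K_A$.
\end{theo}

\begin{proof}
The first statement follows from Lemma \ref{crit} (ii), Proposition \ref{newton}, and \eqref{gr}. Proposition \ref{transport} then gives $\alpha(\tF)\leq\alpha(\tF^*)$, and the opposite inequality holds by symmetry.
\end{proof}

From now on, $\alpha$ denotes this common value. It depends only on $A$ and $B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing cycles on affine toric varieties}

We use mixed Hodge modules \cite{Sai88a,Sai90}. Let $f$ be a regular function on a variety $U$, with fibers $U_t=f^{-1}(t)$. For a complex of mixed Hodge modules $\M$ on $U$, let $\psi\M$ be the nearby cycles of $f$ and $\psi_1\M$ their unipotent part. The unipotent vanishing cycles $\Phi\M$ are normalized by the triangle
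\[ \Phi\M\longrightarrow\M|_{U_0}\longrightarrow\psi_1\M\xrightarrow{+1}. \]
The functor $\Phi$ is exact and commutes with duality and proper direct images. If $f=0$, then $\Phi\M=\M$. The intersection complex $\IC_U$ is normalized to be $\Q$ on the smooth locus. So $\IC_U=\Q_U$ for a simplicial toric variety.

We say that $\M$ has {\em $F$-degree} $\leq s$ if the filtered right $\mathcal D$-modules underlying its cohomology modules satisfy $F_j=0$ for all $j<-s$. Over a point, this means $\Gr_F^q=0$ for $q>s$. On a smooth $k$-dimensional variety, $\Q$ has $F$-degree $\leq k$. A Tate twist $(-j)$ raises the bound by $j$.

The condition is local, and it passes to direct summands, cones, and direct images with compact support. For proper maps, the last statement follows from strictness. For the complement of a Cartier divisor, it follows from the formula for the Hodge filtration of $j_!$ \cite[3.2.3]{Sai88a}, \cite[2.8]{Sai90}. The general case follows by \v{C}ech resolutions.

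\begin{lem}\label{Fdeg}
Let $U$ be a finite quotient of $\C^k\times(\C^*)^l$, and let $f$ be a function on $U$ whose pull-back is as in Proposition \ref{newton}. Then $\Phi\Q_U$ has $F$-degree $\leq\dim U-\lambda$. The same holds for $f=0$, with $\lambda=0$.
\end{lem}

\begin{proof}
Since $\Q_U$ is a direct summand of the direct image of the constant sheaf, we may assume $U=\C^k\times(\C^*)^l$. The case $f=0$ is clear. Otherwise, the $\mathcal D$-module of $\Phi\Q_U$ is $\Gr_V^0\mathcal B_f$. In the indexing for right modules, $F_{j-\dim U}$ is zero for $j<0$ and is induced by $\bigoplus_{0\leq i\leq j}\mathcal O_U\partial_t^i\delta$ for $j\geq0$ \cite[Section 2.1]{Sai94}. If $j<\lambda$, this submodule lies in $V^{>0}$ by Proposition \ref{newton} and (M1).
\end{proof}

\begin{lem}\label{contract}
Let $U$ be an affine toric variety. Assume that $f$ is homogeneous of degree $1$ for some one-parameter subgroup. Assume also that $f$ is homogeneous of positive degree for a one-parameter subgroup contracting $U$ onto its closed orbit $O$. Then there is a long exact sequence of mixed Hodge structures
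\[ \cdots\to H^i_c(U_0,\Phi\IC_U)\to H^i_c(U_0,\IC_U)\to H^i_c(U_1,\IC_U)\to\cdots. \]
In particular, $H^i_c(U_0,\Phi\IC_U)$ has weights $\leq i$.
\end{lem}

\begin{proof}
The first subgroup gives $U\setminus U_0\cong U_1\times\C^*$. So $f_!\IC_U$ is constant over $\C^*$, and its nearby cycles are $R\Gamma_c(U_1,\IC_U)$ with trivial monodromy. It suffices to show that the natural morphism $R\Gamma_c(U_0,\psi\IC_U)\to\psi f_!\IC_U$ is an isomorphism. This can be checked on the underlying complexes, after dualizing.

Let $j$ be the inclusion of $\{{\rm Re}\,f>0\}$ and $\mathcal N=Rj_*j^*\IC_U$. The dual morphism is the restriction $R\Gamma(U,\mathcal N)\to R\Gamma(U_0,\mathcal N)$. The complex $\mathcal N$ is equivariant for the contracting action of $\R_{>0}$. So both sides restrict isomorphically to $R\Gamma(O,\mathcal N)$. The statement on weights follows from the purity of $\IC_U$.
\end{proof}

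%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$E$-functions of dual configurations}

Set $L=uv$ and $e(U,f)=E(U_0)-E(U_1)$. For a lattice point $y\in K_A^\vee$, let $W_y=\sum_{a\in A\cap y^\perp}c_a\chi^a$. We consider two elements of $\Z[u^{\pm1}]((v^{-1}))$:
\[ \E=\sum_{y\in K_A^\vee\cap\tN}e(\tT,W_y)L^{-\deg y},\qquad\Psi=\sum_{y\in K_B\cap\tN}e(\tT,W_y)L^{-\deg y}. \]
They converge because there are finitely many $y$ of each degree. Up to a power of $L$, the first series will be the stringy $E$-function. The second is its orbifold counterpart. Exchanging $A$ and $B$ gives $\E^*$ and $\Psi^*$. We fix a regular triangulation $\tF$ of $K_B$.

For a simplex $\tau\subseteq B$ and a lattice point $y\in K_A^\vee$, one has
\begin{equation}\label{orthant}
\sum_{y'\in y+\N\tau}e(\tT,W_{y'})L^{-\deg y'}=e(U_\tau,W_y)L^{-\deg y}.
\end{equation}
Indeed, if $y'-y$ has support $\rho\subseteq\tau$, then $e(\tT,W_{y'})=(L-1)^{|\rho|}e(O_\rho,W_y)$. The sum of $L^{-\deg(y'-y)}$ over these $y'$ is $(L-1)^{-|\rho|}$.

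The estimate in the next proof is modeled on those of Denef-Sperber \cite{DS01} and Cluckers \cite{Clu08} for $p$-adic exponential sums.

\begin{prop}\label{stringy}
The series $\E-\Psi$ has degree $\leq n-\alpha$ in $v$. In particular, it vanishes if $\alpha=\infty$.
\end{prop}

\begin{proof}
Every lattice point $y\notin K_B$ has a unique expression $y=\bar\nu-mb_0$, where $m\in\Q_{>0}$ and $\nu\in\Q^\tau_{>0}$ for a boundary simplex $\tau\in\tF$. One has $y\in K_A^\vee$ if and only if $\la a,\bar\nu\ra\in m+\N$ for all $a\in A$. In that case $A\cap\tau^\perp=\emptyset$. Fix $\tau$, $m$, and the class of $\nu$ modulo $\Z^\tau$. Let $\mathcal I\subset K_A^\vee$ be the set of the corresponding points $y$. It is stable under adding $\N\tau$, and it suffices to bound the sum over $\mathcal I$.

\smallskip
{\em Case 1: $\tau$ is not singular.} By Lemma \ref{crit} (i), the $W_b$ with $b\in J=J(\tau)$ have no common zero in $\tT$. Choose $a_b\in A_b(\tau)$. For $y\in\mathcal I$ we have $\nu_b-m=\la a_b,y\ra\in\N$, and lowering $\nu_b$ to $m$ keeps $y$ in $\mathcal I$. So $\mathcal I$ is a disjoint union of sets $y+\N J$ with $\nu_b=m$ for all $b\in J$.

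The characters $x_b=\chi^{a_b}$ identify $U_J$ with $\C^J\times O_J$. For $y$ as above, $W_y$ is the sum of $\sum_{b\in J}W_b$ and a function on $O_J$. Thus $W_y$ is a non-constant affine linear function on every fiber $\C^J$. Hence $e(U_J,W_y)=0$, and the sum over $\mathcal I$ vanishes by \eqref{orthant}.

\smallskip
{\em Case 2: $\tau$ is singular.} By Dickson's lemma, $\mathcal I$ is a finite union of sets $y+\N\tau$. Intersections of these sets have the same form. By inclusion-exclusion and \eqref{orthant}, it suffices to bound $e(U_\tau,W_y)L^{-\deg y}$ for $y\in\mathcal I$.

Choose $\nu'\in\R^\tau_{\geq0}$ with minimal $|\nu'|$ such that $\la a,\bar\nu'\ra\geq1$ for all $a\in A\cap y^\perp$. The function $W_y$ has degree $1$ for $b_0$ and degree $m$ for $\bar\nu$. By Lemmas \ref{Fdeg} and \ref{contract}, the degree of $e(U_\tau,W_y)$ in $v$ is at most $n-|\nu'|$. On the other hand, $(\nu+\nu')/(m+1)\in\Pi(\tau)$. Using $\lambda(\tau)\geq\alpha>r$, we get
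\[ \deg y+|\nu'|=|\nu|+|\nu'|-mr\geq(m+1)\alpha-mr\geq\alpha.\qedhere \]
\end{proof}

To compare $\Psi$ and $\Psi^*$, we recall the combinatorial tools of \cite{BB96,BM03,Sta92}. Faces of $K_A$ are denoted by $\theta$ and faces of $K_B$ by $\eta$. For $\theta\preceq\theta'$, let $g_{\theta,\theta'}(t)$ be the $g$-polynomial of the interval $[\theta,\theta']$. Its defining recursion can be written as
\begin{equation}\label{grec}
\frac{g_{\theta,\theta'}(t)}{(1-t)^{\dim\theta'}}=t^{-\dim\theta}\sum_{\theta\preceq\theta''\preceq\theta'}\frac{g_{\theta,\theta''}(t^{-1})}{(t^{-1}-1)^{\dim\theta''}}.
\end{equation}
The polynomials $S_\theta$ and $\tS_\theta$ are defined by
\begin{equation}\label{Sdef}
S_\theta(t)=(1-t)^{\dim\theta}\sum_{x\in\theta\cap\tM}t^{\la x,b_0\ra}=\sum_{\theta'\preceq\theta}\tS_{\theta'}(t)\,g_{\theta',\theta}(t).
\end{equation}
They satisfy $\tS_\theta(t)=t^{\dim\theta}\tS_\theta(t^{-1})$. The same notation is used for $K_B$.

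Let $\T_\theta$ be the torus whose characters are the lattice points in the span of $\theta$, and let $W_\theta=\sum_{a\in A\cap\theta}c_a\chi^a$. The formula of Batyrev-Borisov and Borisov-Mavlyutov for the Hodge-Deligne polynomial of a non-degenerate hypersurface \cite[Section 5]{BM03} (see also \cite[Section 5]{KS16}) states that
\begin{equation}\label{DK}
e(\T_\theta,W_\theta)=(-1)^{\dim\theta}\sum_{\theta'\preceq\theta}u^{\dim\theta'}\tS_{\theta'}(v/u)\,g_{\theta',\theta}(L).
\end{equation}

Let $\overline Y$ be the affine toric variety of $K_B$, with orbits $O_\eta$. The one-parameter subgroup $b_0$ contracts it to its vertex. Let $\IC_\eta$ be the intersection complex of the closure of $O_\eta$. Along $O_{\eta'}$, its cohomology sheaves are constant, with Hodge-Deligne polynomial $g_{\eta,\eta'}(L)$ \cite{Fie91,dCMM18}. From now on, $\Phi$ refers to the function $W$. By Lemma \ref{contract},
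\[ e_\eta(u,v)=\sum_{\eta'\succeq\eta}g_{\eta,\eta'}(L)\,e(O_{\eta'},W) \]
is the Hodge-Deligne polynomial of $H^*_c(\Phi\IC_\eta)$.

\begin{prop}\label{comb}
One has
\begin{align*}
\Psi(u,v)&=\sum_\eta\tS_\eta(L)\,e_\eta(u,v),\\
(-v)^n\,\Psi^*(v^{-1},u)&=\sum_\eta\tS_\eta(L)\,u^{n-\dim\eta}\,e_\eta(1,v/u).
\end{align*}
In particular, $\Psi$ and $\Psi^*$ are symmetric polynomials in $u$ and $v$.
\end{prop}

\begin{proof}
For $y$ in the relative interior $\eta^\circ$, we have $e(\tT,W_y)=(L-1)^{\dim\eta}e(O_\eta,W)$. Ehrhart reciprocity gives
\begin{equation}\label{recip}
(L-1)^{\dim\eta}\sum_{y\in\eta^\circ\cap\tN}L^{-\deg y}=S_\eta(L).
\end{equation}
So $\Psi=\sum_\eta S_\eta(L)e(O_\eta,W)$, and \eqref{Sdef} yields the first formula.

For $\theta'=K_A\cap\eta'^\perp$, we have $e(O_{\eta'},W)=(L-1)^{n-\dim\eta'-\dim\theta'}e(\T_{\theta'},W_{\theta'})$. Substituting \eqref{DK} and then \eqref{grec}, we obtain
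\begin{equation}\label{eeta}
e_\eta(u,v)=(L-1)^n\sum_\theta v^{-\dim\theta}\,\tS_\theta(v/u)\,\kappa_{\theta,\eta}(L),
\end{equation}
where
\[ \kappa_{\theta,\eta}(t)=\sum_{\substack{\theta''\succeq\theta,\;\eta'\succeq\eta\\ \theta''\perp\eta'}}\frac{g_{\theta,\theta''}(t^{-1})}{(t^{-1}-1)^{\dim\theta''}}\cdot\frac{g_{\eta,\eta'}(t)}{(t-1)^{\dim\eta'}}. \]
Exchanging $A$ and $B$ replaces $\kappa_{\theta,\eta}(t)$ by $\kappa_{\theta,\eta}(t^{-1})$. Hence the first formula and \eqref{eeta}, applied to $\Psi^*$, give
\[ (-v)^n\Psi^*(v^{-1},u)=(v-u)^n\sum_{\theta,\eta}u^{-\dim\eta}\,\tS_\eta(L)\,\tS_\theta(u/v)\,\kappa_{\theta,\eta}(v/u). \]
By \eqref{eeta} and the symmetry of $\tS_\theta$, this is the right side of the second formula.
\end{proof}

So mirror symmetry for $\Psi$ would follow if each $e_\eta$ were homogeneous of degree $n-\dim\eta$. We show that this is true outside a range determined by $\alpha$. The mechanism is a partial Poincar\'e duality of the kind known for $k$-rational singularities \cite{FL24}.

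\begin{lem}\label{sector}
The coefficients of $\tS_\eta$ are non-negative. If $t^j$ occurs in $\tS_\eta(t)$, then $\Phi\IC_\eta$ has $F$-degree $\leq n-\alpha-j$ outside the vertex of $\overline Y$.
\end{lem}

\begin{proof}
Let $\pi:Y\to\overline Y$ be the projective morphism defined by $\tF$, and let $Y_\rho\subseteq Y$ be the orbit closure of $\rho\in\tF$. Set
\[ \M=\bigoplus_{(\rho,y)}\pi_*\Q_{Y_\rho}(-\deg y)[-2\deg y], \]
where $\rho\in\tF$ and $y=\sum_{b\in\rho}\gamma_bb$ is a lattice point with $0<\gamma_b<1$. Each $Y_\rho$ is simplicial and maps onto an orbit closure with connected fibers. For such a toric map, the direct image of $\Q$ is a sum of shifted intersection complexes of orbit closures, and the fibers have pure cohomology of Hodge-Tate type \cite[Theorems 4.1 and 5.1]{dCMM18}. Therefore
\[ \M\cong\bigoplus_{\eta,j}\IC_\eta(-j)[-2j]^{\oplus s_{\eta,j}}. \]
Decomposing a fiber of $\pi$ into tori, we find that the stalk of $\M$ at a point of $O_\eta$ has Hodge-Deligne polynomial
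\[ \sum_{\tau^\circ\subseteq\eta^\circ}(L-1)^{\dim\eta-|\tau|}\sum_{(\rho,y),\;\rho\subseteq\tau}L^{\deg y}. \]
This is the left side of \eqref{recip}, summed cone by cone, so it equals $S_\eta(L)$. By \eqref{Sdef}, we get $\tS_\eta(t)=\sum_js_{\eta,j}t^j$. It remains to show that $\Phi\M$ has $F$-degree $\leq n-\alpha$ outside the vertex. Since $\pi$ is proper, it suffices to prove this bound for $\Phi\Q_{Y_\rho}(-\deg y)$ near $O_\tau$, for every boundary simplex $\tau\supseteq\rho$.

For $b\in\rho$, the set $A_b(\tau)$ is empty, because any of its elements would pair with $y$ to $\gamma_b\notin\Z$. So $\partial W/\partial x_b$ vanishes over $O_\tau$ for $b\in\rho$. If $\tau$ is not singular, it follows that the restriction of $W$ to $\{x_b=0\mid b\in\rho\}$ has no critical point over $O_\tau$. Then $\Phi\Q_{Y_\rho}=0$ near $O_\tau$.

Let $\tau$ be singular. Choose $\nu'\in\R_{\geq0}^{\tau\setminus\rho}$ with minimal $|\nu'|$ such that $\la a,\bar\nu'\ra\geq1$ for all $a\in A\cap\rho^\perp$. The lattice point $\sum_{b\in\rho}(1-\gamma_b)b$ pairs to at least $1$ with every other element of $A$. Hence
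\[ |\nu'|+|\rho|-\deg y\geq\lambda(\tau)\geq\alpha. \]
By Lemma \ref{Fdeg}, the $F$-degree in question is at most $n-|\rho|-|\nu'|+\deg y\leq n-\alpha$.
\end{proof}

\begin{theo}\label{cones}
The series $\E(u,v)-(-u)^n\E^*(u^{-1},v)$ has degree $\leq n-\alpha$ in $v$. For $q>n-\alpha$, the coefficient of $(-u)^p(-v)^q$ in $\E$ is non-negative.
\end{theo}

\begin{proof}
By Theorem \ref{equal}, Proposition \ref{stringy} holds on both sides with the same $\alpha$. So we may replace $\E$ and $\E^*$ by $\Psi$ and $\Psi^*$.

Let $t^j$ occur in $\tS_\eta$. Put $k=n-\dim\eta$ and $\mathcal F=\Phi\IC_\eta$. By contraction, $H^*(\mathcal F)$ is the stalk of $\mathcal F$ at the vertex. So the maps
\begin{equation}\label{forget}
H^i_c(\mathcal F)\longrightarrow H^i(\mathcal F)
\end{equation}
lie in a long exact sequence whose third term is the compactly supported cohomology of $\mathcal F$ outside the vertex. By Lemma \ref{sector}, they are bijective on $\Gr_F^q$ for $q+j>n-\alpha$. The monomial $t^{\dim\eta-j}$ also occurs in $\tS_\eta$, so they are bijective for $q>k-\alpha+j$ as well. The dual of $\mathcal F$ is $\mathcal F(k)[2k]$. Dualizing the last statement, we get bijectivity for $q+j<\alpha$.

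Now let $q+j\notin[\alpha,n-\alpha]$. Since $\mathcal F[k]$ is perverse on an affine variety, $H^i_c(\mathcal F)=0$ for $i<k$ and $H^i(\mathcal F)=0$ for $i>k$. The source of \eqref{forget} has weights $\leq i$ by Lemma \ref{contract}, and the target has weights $\geq i$ by duality. So $\Gr_F^qH^*_c(\mathcal F)$ is concentrated in degree $k$ and weight $k$. Consequently, the coefficient of $v^q$ is the same in the three polynomials
\[ e_\eta(u,v),\qquad u^ke_\eta(1,v/u),\qquad L^ke_\eta(u^{-1},v^{-1}), \]
the last being the Hodge-Deligne polynomial of $H^*(\mathcal F)$. This coefficient is a non-negative multiple of $(-1)^ku^{k-q}$.

Multiply by $s_{\eta,j}L^j$ and sum over $\eta$ and $j$. By Proposition \ref{comb}, this proves the statement on signs. Using $L^k\tS_\eta(L)=L^n\tS_\eta(L^{-1})$, it also gives
\[ \Psi(u,v)\equiv(-v)^n\Psi^*(v^{-1},u),\qquad\Psi(u,v)\equiv L^n\Psi(u^{-1},v^{-1}) \]
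modulo monomials whose exponent of $v$ lies in $[\alpha,n-\alpha]$. This interval is stable under $q\mapsto n-q$. Substituting the first congruence into the second, we obtain $\Psi(u,v)\equiv(-u)^n\Psi^*(u^{-1},v)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}

We first treat complete intersections. Let $\Delta_1,\ldots,\Delta_r\subseteq M_\R$ and $\nabla_1,\ldots,\nabla_r\subseteq N_\R$ be lattice polytopes containing $0$. Assume that $\la\Delta_i,\nabla_j\ra\geq-\delta_{ij}$, and that $0$ is an interior point of $\sum_i\Delta_i$ and of $\sum_j\nabla_j$. Then
\[ A=\bigcup_i(\Delta_i\cap M)\times\{e_i\}\subset M\oplus\Z^r,\qquad B=\bigcup_j(\nabla_j\cap N)\times\{e_j\}\subset N\oplus\Z^r \]
are dual configurations with $n=d+r$ and $a_0=b_0=(0,e_1+\cdots+e_r)$.

We assume that $K_B$ has a regular triangulation $\tF$ all of whose maximal simplices contain the $r$ points $b_j=(0,e_j)$, and likewise for $K_A$. This is the case for the nef-partitions of \cite{BB96} and for their $\Q$-Cartier generalization in \cite{ACG26}. The toric orbifold of $\tF$ is then a vector bundle, with fiber coordinates $p_1,\ldots,p_r$, over a $d$-dimensional projective toric orbifold $\mathcal P$. One has $W=\sum_jp_jf_j$. We set $\X=\{f_1=\cdots=f_r=0\}\subset\mathcal P$, with coarse space $X$, and define $\X^*$ and $X^*$ symmetrically. We do not require them to be connected.

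Minimal exponents of local complete intersections were introduced in \cite{CDMO24}. It is proved there that $\me(\X)$ is the minimal exponent of $\sum_jp_jf_j$ on $\{p\neq0\}$, and that $\X$ has rational singularities if and only if $\me(\X)>r$.

\begin{theo}\label{ci}
The varieties $X$ and $X^*$ are Calabi-Yau of dimension $d-r$, and $\me(\X)=\me(\X^*)=\alpha>r$. For all $p$ and all $q<\alpha-r$, one has
\[ h^{p,q}_\str(X)=h^{d-r-p,q}_\str(X^*)\geq0. \]
\end{theo}

\begin{proof}
A simplex of $\tF$ containing all $b_j$ is not a boundary simplex, since $b_0=\sum_jb_j$. Removing one $b_j$ from a maximal simplex gives a facet that lies in no other maximal simplex. So the boundary simplices are exactly those that miss some $b_j$, and their charts cover $\{p\neq0\}$.

Consider a non-open orbit of $\mathcal P$, given by a non-empty simplex $\tau$ not containing any $b_j$. Let $I$ be the set of $j$ for which $f_j$ is not identically zero on this orbit. By generality, $\X$ meets the orbit in codimension at least $|\tau|+|I|$ in $\mathcal P$. This number exceeds $r$. That is clear if $|I|=r$. Otherwise $\tau'=\tau\cup\{b_j\mid j\in I\}$ is a boundary simplex with $(1,\ldots,1)\in\Pi(\tau')$, and \eqref{gr} applies. So $\X$ is a complete intersection, and its part $Z$ in the open torus $\T$ is dense.

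Theorem \ref{equal} now gives $\me(\X)=\me(\X^*)=\alpha>r$, so $\X$ has rational singularities. By adjunction, its dualizing sheaf is generated by the residue form $\omega$ of $Z$. The form $\omega$ is invariant under the local groups. Hence $X$ has rational Gorenstein singularities and trivial canonical class.

Next we compute $E_\str(X)$ as in \cite[Theorem 4.10]{Bat17}. For $y\in N$, put $\ord(y)=\sum_i\min\la\Delta_i,y\ra$. Let $Z_y\subset\T$ be the common zero set of the $y$-initial forms of the Laurent polynomials defining $Z$. Take a smooth projective fan refining the fan of $\mathcal P$ and the normal fan of $\sum_i\Delta_i$. By non-degeneracy, the closure of $Z$ in its toric variety is smooth and transversal to the orbits. The form $\omega$ vanishes to order $-\ord(y)-1$ along the divisor of a ray generator $y$. Expanding the definition of $E_\str$ in powers of $L^{-1}$ gives
\[ E_\str(X)=\sum_{y\in N}E(Z_y)L^{\ord(y)}. \]
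The lattice points of $K_A^\vee$ over $y$ form a set $\tilde y+\N\{b_1,\ldots,b_r\}$ with $\deg\tilde y=-\ord(y)$. The function $W_{\tilde y}$ on $\T\times\C^r$ is linear on the fibers, and it vanishes on exactly the fibers over $Z_y$. So $e(\T\times\C^r,W_{\tilde y})=L^rE(Z_y)$, and \eqref{orthant} yields $\E=L^rE_\str(X)$. Likewise $\E^*=L^rE_\str(X^*)$.

By Theorem \ref{cones}, the rational function
\[ R(u,v)=E_\str(X;u,v)-(-u)^{d-r}E_\str(X^*;u^{-1},v) \]
has degree $\leq d-\alpha$ in $v$. Poincar\'e duality for stringy $E$-functions \cite{Bat98} gives $R(u,v)=L^{d-r}R(u^{-1},v^{-1})$. So $R$ vanishes to order at least $\alpha-r$ at $v=0$. The same duality turns the statement on signs in Theorem \ref{cones} into $h^{p,q}_\str(X)\geq0$ for $q<\alpha-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r=1$, $\Delta_1=\Delta$, and $\nabla_1=\nabla$. A non-zero lattice point $b\in\nabla$ has $\min\la\Delta,b\ra=-1$, so it is primitive and lies on the boundary of $\nabla$. Hence the fan $\Sigma$ triangulates $\nabla$ into simplices with common vertex $0$. The induced triangulation $\tF$ of $K_B$ is regular, because a strictly convex support function of $\Sigma$ pulls back to one of $\tF$. The same holds on the dual side. So (i) and (ii) follow from Theorems \ref{equal} and \ref{ci}.

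\smallskip
For (iii), write $\alpha=d/l$ with integers $l\geq2$ and $d$ so large that $d-l\geq\lceil\alpha\rceil$. Let $\nabla$ be the simplex spanning the fan of $\P^d$. Let $\Delta$ be the Newton polytope, shifted by $-(1,\ldots,1)$, of the forms of degree $d+1$ with multiplicity at least $l$ at $P=(1:0:\cdots:0)$. Since $l<d$, this is a good pair. By Bertini's theorem, the only singularity of $X$ is an ordinary $l$-fold point at $P$. Its minimal exponent is $d/l$.

The function $E_\str(X^*)$ depends only on $\nabla$. Applying (ii) to the reflexive pair with the same $\nabla$, we get $(-u)^{d-1}E_\str(X^*;u^{-1},v)=E(X')$, where $X'\subset\P^d$ is a smooth hypersurface of degree $d+1$. So $R=E_\str(X)-E(X')$.

Let $D\subset\P^{d-1}$ be the projectivized tangent cone of $X$ at $P$. Blowing up $P$ gives
\[ E_\str(X)=E(X\setminus P)+E(D)\frac{1-L}{1-L^{d-l}}. \]
Let $f$ be the equation of $X$ and $f'$ a general form of degree $d+1$. Blowing up $(P,0)$ in the family $f+t^lf'=0$ gives a semistable degeneration of $X'$. Its special fiber is the union of the blow-up of $X$ and a smooth hypersurface $D'\subset\P^d$ of degree $l$, meeting along $D$. The limit mixed Hodge structure has the same $\Gr_F$-dimensions as the cohomology of $X'$. Therefore, at $u=1$,
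\[ E(X')=E(X\setminus P)+E(D')-vE(D), \]
and
\[ R(1,v)\equiv E(D;1,v)-E(D';1,v)\pmod{v^{d-l}}. \]
For $q<d-l$, the coefficient of $v^q$ on the right is
\[ (-1)^d\big(h^{d-2-q,q}_{\rm prim}(D)+h^{d-1-q,q}_{\rm prim}(D')\big). \]
By Griffiths' theorem, these two numbers are the dimensions of the Jacobian rings of $D$ and $D'$ in degrees $i$ and $i-1$, where $i=(q+1)l-d$. For $q=\lceil\alpha\rceil-1$ we have $0\leq i\leq l-1$. If $i=0$, the first number is $1$. Otherwise the second is positive, since the Jacobian ideal is generated in degree $l-1$. So the coefficient of $v^q$ in $R$ is non-zero, and \eqref{test} fails for this $q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
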